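# A one-formula proof that semi-calibrated 2-currents are pseudoholomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini proved that the planes calibrated by a 2-form of comass one are, locally, complex lines of an almost Hermitian structure. His proof splits the tangent bundle along a spectral gap and takes an operator square root on one summand. We give a short proof that needs neither. If $A$ is the skew endomorphism representing the form, and $K$ is any local almost complex structure with $A+K$ invertible, then
$$J=(A+K)^{-1}K(A+K)$$
is the required almost complex structure. A variant of the formula leaves the Riemannian metric unchanged.

## 1. The theorem and its background

All manifolds and tensors are smooth. The *comass* of a $k$-form on a Riemannian manifold $(M,g)$ is the supremum of its values on orthonormal $k$-tuples of tangent vectors. A *semi-calibration* is a form of comass one, not necessarily closed. It *calibrates* an oriented $k$-plane if it takes the value $1$ on a positive orthonormal basis of that plane.

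**Theorem 1** (Bellettini [2, Theorem 1.1]). *Let $\omega$ be a semi-calibration of degree $2$ on $(M,g)$, and let $x_0\in M$. If $\dim M$ is even, there are a neighbourhood $U$ of $x_0$, a non-degenerate 2-form $\Omega$ on $U$ and a Riemannian metric $g_J$ on $U$ such that:*

1. *$\Omega$ is a semi-calibration on $(U,g_J)$.*
2. *There is a unique almost complex structure $J$ on $U$ with $g_J(\cdot,\cdot)=\Omega(\cdot,J\cdot)$.*
3. *For every $x\in U$, each plane calibrated by $\omega$ in $(T_xM,g)$ is calibrated by $\Omega$ in $(T_xM,g_J)$, and is a positively oriented $J$-complex line.*

*If $\dim M$ is odd, the same holds with $\Omega$, $g_J$ and $J$ defined on $U\times I$, where $I$ is an open interval containing $0$, and with $T_xM$ regarded as a subspace of $T_{(x,0)}(M\times\mathbb R)$.*

A current is semi-calibrated when almost all its oriented tangent planes are calibrated. The theorem therefore says that semi-calibrated 2-currents are locally pseudoholomorphic.

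**Previous work.** Harvey and Lawson [4] classified the constant-coefficient 2-forms of comass one. Pumberger and Rivière [5] studied general semi-calibrated 2-cycles by approximation from the pseudoholomorphic case. An inducing almost complex structure was used for Special Legendrian cycles by Bellettini and Rivière [3]. The general theorem is due to Bellettini [2], and his is the only earlier proof I know.

The difficulty is to make $J$ smooth. The rank of $\omega$ may jump, and the calibrated planes need not span a subbundle. Writing $\omega=g(A\cdot,\cdot)$, Bellettini separates the eigenvalues of $-A^2$ near $x_0$ into two clusters. This gives a smooth splitting $TM=V\oplus V^\perp$. He takes $J=(-A^2)^{-1/2}A$ on $V$, builds a second structure on $V^\perp$, and adds the two.

**What is new.** The contribution of this note is the proof. It starts from a classical identity: any two complex structures $A$ and $K$ on a vector space satisfy
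$$K(A+K)=(A+K)A.$$
This identity is familiar from the Cayley-transform description of spaces of complex structures; see [1]. Our observation is that, for an arbitrary endomorphism $A$, it still holds on every vector $v$ with $A^2v=-v$. So if $A+K$ is invertible, the conjugate $(A+K)^{-1}K(A+K)$ is a complex structure on the whole space which agrees with $A$ on all such vectors. There is no need to find these vectors or to know how they vary with the point.

The endomorphism $A$ and the conclusion of Step 1 below appear in [2], and the averaging in Step 4 is standard. No result from the references is used in the proof.

## 2. Proof of Theorem 1

If $\dim M$ is odd, replace $M$ by $M\times\mathbb R$, with the product metric and the pulled-back form. The comass is unchanged, calibrated planes stay calibrated, and every neighbourhood of $(x_0,0)$ contains a product $U\times I$. So we may assume $\dim M=2n$.

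Define a skew-adjoint endomorphism field $A$ by $\omega(a,b)=g(Aa,b)$. Call $(v,w)$ a *calibrated pair* if $v,w$ are $g$-orthonormal vectors at some point and $\omega(v,w)=1$.

**Step 1. $A$ rotates calibrated planes.** The comass bound gives $|Aa|^2=\omega(a,Aa)\le |a|\,|Aa|$, so $|Aa|\le|a|$ for all $a$. For a calibrated pair we have $g(Av,w)=1=g(Aw,-v)$. The equality case of the Cauchy–Schwarz inequality gives
$$Av=w,\qquad Aw=-v. \tag{1}$$

**Step 2. Choice of $K$.** By the normal form of a real skew-symmetric matrix, $T_{x_0}M$ has an orthonormal basis $e_1,f_1,\dots,e_n,f_n$ with
$$Ae_k=\lambda_kf_k,\qquad Af_k=-\lambda_ke_k,\qquad \lambda_k\ge0 .$$
Extend this basis to any local orthonormal frame, and define $K$ by $Ke_k=f_k$ and $Kf_k=-e_k$. Then $K^2=-1$. Put $T=A+K$. At $x_0$ we have $\det T=\prod_k(1+\lambda_k)^2\neq0$, so $T$ is invertible on a neighbourhood $U$ of $x_0$.

**Step 3. The almost complex structure.** On $U$ set
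$$J=T^{-1}KT .$$
Then $J$ is smooth and $J^2=-1$. For a calibrated pair at any point of $U$, (1) gives
$$KTv=K(w+Kv)=Kw-v=Tw. \tag{2}$$
Hence $Jv=w$, and so $Jw=-v$. Thus every calibrated plane is a positively oriented $J$-complex line.

**Step 4. The metric and the form.** Set
$$g_J(a,b)=\tfrac12\big(g(a,b)+g(Ja,Jb)\big),\qquad \Omega(a,b)=g_J(Ja,b).$$
Since $J$ is a $g_J$-isometry with $J^2=-1$, the tensor $\Omega$ is a non-degenerate 2-form and $\Omega(a,Jb)=g_J(a,b)$. By non-degeneracy this equation determines $J$.

For $g_J$-orthonormal $a,b$, Cauchy–Schwarz gives $\Omega(a,b)\le1$, with equality when $b=Ja$. So $\Omega$ has comass one.

Finally, let $(v,w)$ be a calibrated pair. Since $Jv=w$ and $Jw=-v$, the pair is also $g_J$-orthonormal, and $\Omega(v,w)=g_J(w,w)=1$. ∎

## 3. Comparison with the original proof

| Task | In [2] | Here |
|---|---|---|
| Describe calibrated planes | First cousin principle and eigenvalue analysis of $-A^2$ | Cauchy–Schwarz |
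| Handle the varying rank of $\omega$ | A spectral gap, continuity of eigenvalues, and smoothness of spectral subspaces | One determinant stays non-zero |
| Construct $J$ | A smooth operator square root on $V$, a commutation argument, and a separate construction on $V^\perp$ | One conjugation |
| Construct $g_J$ and $\Omega$ | Blockwise on $V\oplus V^\perp$ | One average |

The proof above uses no perturbation theory of eigenspaces and no matrix square roots. Its only spectral input is the normal form of the single matrix $A(x_0)$, and the following remark removes that too.

**Remark (Step 2 without eigenvalues).** Take any local orthonormal frame $e_1,f_1,\dots,e_n,f_n$. Let $e^k,f^k$ be the dual coframe and put $\sigma_k=e^k\wedge f^k$. For $\varepsilon\in\{\pm1\}^n$ define $K_\varepsilon e_k=\varepsilon_kf_k$ and $K_\varepsilon f_k=-\varepsilon_ke_k$. Then $K_\varepsilon^2=-1$, and $A+K_\varepsilon$ represents the form $\omega_\varepsilon=\omega+\sum_k\varepsilon_k\sigma_k$. We have
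$$\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_n\;\omega_\varepsilon^{\,n}=2^n\,n!\;\sigma_1\wedge\dots\wedge\sigma_n\ne0,$$
because a term of $\omega_\varepsilon^{\,n}$ that omits some $\varepsilon_k\sigma_k$ cancels on summing over $\varepsilon_k$. So some $\omega_\varepsilon$ is non-degenerate at $x_0$, and we may take $K=K_\varepsilon$.

## 4. Two complements

Neither of these is needed for Theorem 1. We keep the notation of Section 2, including the passage to $M\times\mathbb R$ in odd dimensions.

### Keeping the metric

Although [2] changes the metric, the almost complex structure built there is in fact $g$-orthogonal. The next statement is therefore implicit in that construction. We show that it too follows from a rational formula in $A$ and $K$.

**Proposition 2.** *In Theorem 1 one can take $g_J=g$.*

*Proof.* The fields $A$ and $K$ are skew-adjoint. Hence so are
$$X=T^{-1}\qquad\text{and}\qquad S=X+KXK-K .$$
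From $K^2=-1$ we get $KS=KX-XK+1$ and $SK=XK-KX+1$, so
$$KS+SK=2. \tag{3}$$
Applying (3) to a vector $a$ and pairing with $a$ gives $|a|^2=-g(Sa,Ka)$. Thus $S$ is invertible on $U$. Define
$$J'=S^{-1}KS=2S^{-1}-K,$$
where the second equality follows from (3). The first expression shows that $J'^2=-1$, and the second that $J'$ is skew-adjoint. Hence $J'$ is $g$-orthogonal.

For a calibrated pair, (2) gives $XKTv=w$ and $KTv=Kw-v$. Therefore
$$STv=v+Kw-(Kw-v)=2v,$$
and so $J'v=Tv-Kv=Av=w$. Now apply Step 4 to $J'$. Since $J'$ is orthogonal, the averaged metric is $g$. ∎

### Powers of $\omega$

The application to higher-dimensional cycles in [2, Section 2] rests on the following fact, which also holds for our structure.

**Proposition 3.** *Let $1\le p\le n$, and let $\Omega$, $g_J$ be as in Section 2. The forms $\omega^p/p!$ and $\Omega^p/p!$ have comass at most one for $g$ and $g_J$ respectively. Every $2p$-plane over $U$ calibrated by the first is calibrated by the second.*

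*Proof.* Let $P$ be an oriented $2p$-plane. The normal form of $\omega|_P$ gives a $g$-orthonormal basis $v_1,w_1,\dots,v_p,w_p$ of $P$ whose dual basis satisfies
$$\omega|_P=\sum_k\mu_k\,v^k\wedge w^k,\qquad 0\le\mu_k\le1 .$$
So $\omega^p/p!$ takes the value $\pm\mu_1\cdots\mu_p\le1$ on $P$. The same argument applies to $\Omega$ and $g_J$.

If the value for $\omega$ is $1$, then every $\mu_k=1$, so every $(v_k,w_k)$ is a calibrated pair. By Steps 1 and 3, $J$ agrees with $A$ on $P$ and is a $g$-isometry of $P$. Hence $g_J=g$ and $\Omega=\omega$ on $P$, and $P$ is calibrated by $\Omega^p/p!$. ∎
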